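\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathrm F}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\Ieff}{I_{\mathrm{eff}}}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Efficient Estimation for Longitudinal Network Data\\ with Arbitrarily Many Time Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

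\begin{document}
\maketitle

\begin{abstract}
We study the Poisson latent space model in which $n$ static latent vectors are observed through $T$ networks with node- and time-specific baselines. The known squared error bound for the latent vectors is of order $1/T+1/n$ up to logarithmic factors. We construct a convex conditional likelihood estimator with risk $O(1/T)$ for all $n$ and $T$, and a one-step refinement whose risk attains the semiparametric efficiency bound with the exact constant. Both results extend to sparse networks, and lower bounds identify their exact range. For networks of equal intensity and a diverging total number of events per node, the oracle rate is attainable if and only if the expected number of events per network is bounded away from zero. The efficiency bound is attainable if and only if that number diverges.
\end{abstract}

\section{Introduction}

Records of messages, trips and transactions are often summarized as a sequence of count-valued networks on a fixed set of nodes. The activity of a node may change sharply from one period to the next while its affinities with other nodes stay the same. How much can be learned about these affinities by observing more periods?

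Latent space models \cite{Hoff,Ma} describe affinities through inner products of latent vectors. He, Sun, Tian, Ying and Feng \cite{He} proposed a longitudinal Poisson version with one free baseline parameter for each node and time point. Their main theorem bounds the squared error of a one-step estimator by $\max\{1/T,1/n\}$ times a power of $\log(nT)$, provided that $n$ exceeds a power of $\log T$. Up to logarithms, this equals the oracle rate $1/T$ when $T\lesssim n$, and it stops improving afterwards. The obstacle is an incidental parameter problem \cite{NS}: the errors in the $nT$ estimated baselines have a second-order effect that need not average out over time.

In this paper, we remove the baselines exactly by conditioning within small blocks of events. Blocks of two events lead to a convex program that achieves the rate $1/T$ with no logarithmic factor and no restriction on $(n,T)$. Blocks of slowly growing size lead to an estimator that is efficient, including the leading constant. Neither method estimates a baseline, so both apply when most nodes are inactive in most periods. We also prove that the sparsity conditions for the two results cannot be weakened.

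Section \ref{sec:model} presents the model and the conditioning argument. Sections \ref{sec:pen} and \ref{sec:one} give the two estimators and their error bounds. Section \ref{sec:low} gives the lower bounds, and Section \ref{sec:disc} discusses remaining questions. The proofs are in the appendices.

\section{Semiparametric Poisson Latent Space Model}\label{sec:model}

\subsection{Notation and Model Specification}

Following \cite{He}, we observe independent counts
\begin{equation}\label{model}
A_{t,ij}\sim\operatorname{Poisson}(\mu_{t,ij}),\qquad
\mu_{t,ij}=\exp(\alpha_{it}+\alpha_{jt}+\langle z_i,z_j\rangle),
\end{equation}
for $1\le i\le j\le n$ and $1\le t\le T$. The target is $Z=(z_1,\dots,z_n)^\top\in\R^{n\times k}$, with $k$ fixed and known. The error is measured by $\dist(\hat Z,Z)=\min_{Q\in\mathcal O(k)}\|\hat Z-ZQ\|_\F$, where $\mathcal O(k)$ is the orthogonal group. True values carry a star, and $G^\star=Z^\star Z^{\star\top}$.

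\begin{condition}\label{cond}
There are positive constants $M_1,M_2,M_3$ such that
\begin{itemize}
\item[(i)] $\|z_i^\star\|^2\le M_1$ for all $i$, and $1_n^\top Z^\star=0$;
\item[(ii)] the smallest eigenvalue of $Z^{\star\top}Z^\star/n$ is at least $M_2$;
\item[(iii)] $|\alpha^\star_{it}-\alpha^\star_{jt}|\le M_3$ for all $i,j,t$.
\end{itemize}
\end{condition}

Condition 1 of \cite{He} requires $|\alpha^\star_{it}|$ to be bounded and implies ours. We call the case of bounded $|\alpha^\star_{it}|$ the \emph{dense setting}. Condition \ref{cond} leaves the overall intensity of each network arbitrary.

Let $N_t=\sum_{i\le j}A_{t,ij}$ be the number of events at time $t$, and let $N=\sum_tN_t$. Put $m_t=\E N_t$ and
\[
m=\sum_t m_t,\qquad m_\circ=\sum_t\min\{m_t,m_t^2\},\qquad T_\circ=\sum_t\min\{m_t,1\}.
\]
Up to constants, $m_\circ$ is the expected number of events that share their time point with another event, and $T_\circ$ is the expected number of nonempty networks. In the dense setting, $m_t\asymp n^2$ and $m\asymp m_\circ\asymp n^2T$.

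We write $\|\cdot\|_\F$, $\|\cdot\|_*$ and $\|\cdot\|_{\max}$ for the Frobenius, nuclear and largest-entry norms, $\be_i$ for the standard basis vectors, and $J=\mathrm I_n-1_n1_n^\top/n$. For a symmetric operator $I$ on $\R^{n\times k}$, we write $I[V]=\langle V,IV\rangle$ and denote its pseudo inverse by $I^+$. Positive constants $c,C$ may change between lines. They depend only on $k,M_1,M_2,M_3$ and the tuning constant $\kappa$ below. Estimators may be randomized.

\subsection{Semiparametric Oracle Error}

List the events of each network, with $A_{t,ij}$ copies of the pair $\{i,j\}$. Give each event a random orientation, and put each list in random order. Given the counts $(N_t)$, the resulting ordered pairs are independent, and those at time $t$ have the symmetric law
\begin{equation}\label{Pt}
P_t(i,j)\propto\exp\{\alpha^\star_{it}+\alpha^\star_{jt}+\Gamma(G^\star)_{ij}\},\qquad \Gamma(G)=G+(\log2)\,\mathrm I_n .
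\end{equation}
The known diagonal term accounts for self-loops having one orientation. For a symmetric matrix $H$, define
\[
\sigma_t^2(H)=\min_{b\in\R^n}\sum_{i,j}P_t(i,j)(H_{ij}-b_i-b_j)^2 .
\]
Let $\D_ZV=ZV^\top+VZ^\top$. The efficient information for $Z$, which is the matrix used in \cite{He}, is
\[
\Ieff=\sum_tI_t,\qquad I_t[V]=m_t\,\sigma_t^2(\D_{Z^\star}V).
\]
The associated Cram\'er--Rao value for the squared error is
\[
\Omega=\tr(\Ieff^+)\asymp n^2/m ;
\]
see Lemma \ref{basic}. We call $n^2/m$ the \emph{oracle rate} and $\Omega$ the \emph{efficiency bound}. In the dense setting the oracle rate is $1/T$.

\subsection{Conditioning on Blocks of Events}

A \emph{block} consists of $L\ge2$ events $(i_1,j_1),\dots,(i_L,j_L)$ from one time point. Its \emph{design} is the sequence $(i_1,\dots,i_L)$ together with the multiset $\{j_1,\dots,j_L\}$. For a permutation $\pi$ of $\{1,\dots,L\}$, let
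\begin{equation}\label{gibbs}
X(\pi)=\sum_{l=1}^L\be_{i_l}\be_{j_{\pi(l)}}^\top,\qquad p_G(\pi)\propto\exp\langle X(\pi),\Gamma(G)\rangle .
\end{equation}
The baselines contribute the same factor to every rearrangement of the $j_l$. Hence, given the design, the observed matrix $X(\mathrm{id})$ has the law of $X(\pi)$ with $\pi\sim p_{G^\star}$, whatever $\alpha^\star$ is. We denote moments under $p_G$ by $\E_G$, $\Var_G$ and $\Cov_G$.

The next result shows that conditioning costs only a bounded number of events per block.

\begin{proposition}\label{info}
Assume Condition \ref{cond}(i), and let $\alpha^\star$ be arbitrary. For a block of size $L$ from time $t$ and any symmetric $H$,
\[
(L-16e^{4M_1})\,\sigma_t^2(H)\le\E\Var_{G^\star}\langle X(\pi),H\rangle\le L\,\sigma_t^2(H).
\]
\end{proposition}

\section{Penalized Conditional Likelihood Estimator}\label{sec:pen}

Divide each list into consecutive pairs of events. This gives $B=\sum_t\lfloor N_t/2\rfloor$ blocks of size two. If the $s$th pair is $(i_s,j_s),(i_s',j_s')$, put $Y_s=(\be_{i_s}-\be_{i_s'})(\be_{j_s}-\be_{j_s'})^\top$. By \eqref{gibbs}, the negative conditional log-likelihood is the logistic loss
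\[
\ell(G)=\sum_{s=1}^B\varphi(\langle Y_s,\Gamma(G)\rangle),\qquad\varphi(x)=\log(1+e^{-x}).
\]
With $\mathcal G=\{G\succeq0:\ G1_n=0,\ \max_iG_{ii}\le M_1\}$, define
\begin{equation}\label{pen}
\check G\in\argmin_{G\in\mathcal G}\big\{\ell(G)+\kappa(B/n)^{1/2}\tr G\big\}.
\end{equation}
Let $\check Z=U_k\Lambda_k^{1/2}$, where $U_k\Lambda_kU_k^\top$ is the rank-$k$ spectral truncation of $\check G$. If $B=0$, put $\check Z=0$.

\subsection{Theory}

\begin{theorem}\label{rate}
Assume Condition \ref{cond}, and let $\kappa$ be a constant that is large enough in terms of $k,M_1,M_3$. The following hold for all $n$ and $T$.
\begin{itemize}
\item[(i)] Given counts $(N_t)$ with $B\ge1$, for every $x\ge1$,
\[
\Pr\big\{\dist^2(\check Z,Z^\star)>Cx\,n^2/B\ \big|\ (N_t)\big\}\le e^{-nx}.
\]
\item[(ii)] $\E\dist^2(\check Z,Z^\star)\le C\min\{n,\ n^2/m_\circ\}$.
\end{itemize}
In particular, $\E\dist^2(\check Z,Z^\star)\le C/T$ in the dense setting.
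\end{theorem}

Theorem \ref{rate} removes the term $1/n$, the logarithmic factors and the growth condition from the bound of \cite{He}. The number of nodes may even stay fixed as $T\to\infty$. The probability bound also improves. In the dense setting with $n$ large, $B\ge(N-T)/2\ge cn^2T$ except with probability $e^{-cn^2T}$, so the error exceeds $C/T$ with probability at most $2e^{-n}$.

If all edge means are of order $\rho\le1$, the theorem gives the oracle rate $1/(\rho T)$ whenever $\rho\gtrsim n^{-2}$. Consistent estimation of the individual baselines would require $\rho\gg n^{-1}$.

\subsection{Related Works}

Table \ref{tab} lists the closest bounds for a shared latent space under a nonlinear link. Tian, Sun and He \cite{TSH} allow network-specific latent factors and obtain the same order as \cite{He}. Xie and Huang \cite{XH} allow network-specific interaction matrices and prove row-wise bounds and limit theorems. They assume $T^{12}\log^4n=o(n)$ for the maximum likelihood estimator and $T^2\log^2n=o(n)$ for a one-step estimator. Liu, Xu and Zhang \cite{LXZ} develop inference when the baseline matrix has fixed rank. These three papers cover general edge distributions, whereas our argument uses the Poisson structure.

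\begin{table}[ht]
\centering
\caption{Squared error bounds for the shared latent vectors in dense networks. The second and third rows concern related models.}\label{tab}
\smallskip
\begin{tabular}{l|l|l}
\hline
 & Error bound & Restriction on $T$\\ \hline
He et al.\ \cite{He} & $(1/T+1/n)\operatorname{polylog}(nT)$ & $\operatorname{polylog}(T)\lesssim n$\\
Tian et al.\ \cite{TSH} & $(1/T+1/n)\operatorname{polylog}(nT)$ & $\operatorname{polylog}(T)\lesssim n$\\
Xie and Huang \cite{XH} & $O(\log n/T)$ & $T^{12}\log^4n=o(n)$\\
Theorem \ref{rate} & $O(1/T)$ & none\\
Theorem \ref{eff} & $\{1+o(1)\}\,\Omega$ as $n\to\infty$ & none\\ \hline
\end{tabular}
\end{table}

Eliminating degree effects by conditioning on tetrads is due to Charbonneau \cite{Cha} and Graham \cite{Gra}. Resende et al.\ \cite{Res} develop it for regression coefficients in multi-way Poisson networks. Sei and Yano \cite{SY} study conditional likelihoods over permutations and prove their efficiency for contingency tables of fixed size. Proposition \ref{info} is close in spirit to the chaos expansions of Harchaoui, Liu and Pal \cite{HLP}. What we need here is a finite-sample inequality that is uniform in $n$ and $\alpha^\star$.

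The trace penalty follows \cite{Ma,He}. Liu and Weng \cite{LW} remove logarithmic factors in matrix completion by sharp matrix concentration. We instead use Grothendieck's inequality, as Gu\'edon and Vershynin \cite{GV} did for sparse graphs, which also covers the case of few events per node.

\section{Conditional One-Step Estimator}\label{sec:one}

Pairs of events give the right rate but discard a constant fraction of the information. To recover it, we use larger blocks. Let $T_+$ be the number of nonempty networks, and set
\[
d=N/n,\qquad L=\big\lfloor\min\{\log d,\ N/T_+\}^{1/2}\big\rfloor,\qquad\eta=d^{7/8}.
\]
If $d\le1$ or $L<4$, we simply use the estimator of Section \ref{sec:pen}. Otherwise, cut each list into consecutive blocks of size $L$ and discard the remainders. Of the resulting $\nu$ blocks, assign the first $\lceil\nu/L\rceil$ to Stage 1, the next $\lceil\nu/L\rceil$ to Stage 2, and the rest to Stage 3. In Stages 1 and 2, each block is further divided into $\lfloor L/2\rfloor$ pairs.

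\subsection*{Outline of the Algorithm}
\begin{itemize}
\item[(1)] Compute $\check Z$ by \eqref{pen} from the pairs of Stage 1.
\item[(2)] Using the pairs of Stage 2, let $\bar z_v$ minimize
\[
f_v(z)=\sum_{s:\,i_s=v}\varphi\big(\langle z-\check z_{i_s'},\check z_{j_s}-\check z_{j_s'}\rangle+(\log2)\tr Y_s\big)
\]
over $\|z\|^2\le M_1$, for each node $v$. Put $\tilde Z=J\bar Z$ and $\tilde G=\tilde Z\tilde Z^\top$.
\item[(3)] For each block $s$ of Stage 3, let $g_s(\pi)=\{X_s(\pi)+X_s(\pi)^\top\}\tilde Z$. Form the conditional score and information
\[
S=\sum_s\{g_s(\mathrm{id})-\E_{\tilde G}\,g_s\},\qquad\hat\cI=\sum_s\Cov_{\tilde G}(g_s).
\]
Obtain $\hat Z$ by projecting each row of $\tilde Z+(\hat\cI+\eta\,\mathrm{Id})^{-1}S$ onto the ball $\|z\|^2\le M_1$.
\end{itemize}

Stages 1 and 2 are convex programs. Each moment in Stage 3 is a sum of $L!\le e^{L^2}\le N/n$ terms, so its cost is polynomial in $n$ and $N$.

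\begin{theorem}\label{eff}
Assume Condition \ref{cond}, and take $\kappa$ as in Theorem \ref{rate}. If $m/n$ and $m/T_\circ$ exceed a sufficiently large constant, then
\[
\E\dist^2(\hat Z,Z^\star)\le\Big\{1+\frac{C}{\sqrt{\log(m/n)}}+C\Big(\frac{T_\circ}{m}\Big)^{1/4}\Big\}\,\Omega .
\]
\end{theorem}

Thus $\hat Z$ attains the efficiency bound when the total number of events per node and the average number of events per nonempty network both diverge, however slowly. In the dense setting this holds as $n\to\infty$, uniformly over $T\ge1$.

\begin{remark}
A Frobenius bound allows the error of $\check Z$ to be concentrated on a few nodes, which a single Newton step would not repair. Stage 2 supplies a fourth-moment bound on the rows. Row-wise refinement on a split sample has been used for network models in \cite{MSZ}. The ridge term $\eta$ handles both the nonidentifiability of $Z$ and nodes with few events.
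\end{remark}

\section{Lower Bounds}\label{sec:low}

Let $\mathcal N(\varepsilon)$ be the set of $(Z,\alpha)$ with $1_n^\top Z=0$, $\max_i\|z_i-z_i^\star\|\le\varepsilon$ and $\max_{i,t}|\alpha_{it}-\alpha_{it}^\star|\le\varepsilon$. The local minimax risk is
\[
\mathcal R(\varepsilon)=\inf_{\hat Z}\sup_{(Z,\alpha)\in\mathcal N(\varepsilon)}\E_{Z,\alpha}\dist^2(\hat Z,Z),
\]
where the infimum is over all estimators.

\begin{theorem}\label{low}
Assume Condition \ref{cond}.
\begin{itemize}
\item[(i)] For each sufficiently small fixed $\varepsilon>0$, there is $c_\varepsilon>0$ such that $\mathcal R(\varepsilon)\ge c_\varepsilon\min\{n,n^2/m\}$ for all $n$ and $T$.
\item[(ii)] Along any sequence with $m/n\to\infty$, put $\varepsilon=(n/m)^{1/7}$. Then eventually $\mathcal R(\varepsilon)\ge cn^2/(m_\circ+\varepsilon m)$, and
\[
\liminf\frac{\mathcal R(\varepsilon)}{\Omega}\ge1+c\,\liminf\frac{T_\circ}{m}.
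\]
\end{itemize}
\end{theorem}

Part (i) shows that $1/T$ is the exact minimax order in the dense setting. Part (ii) shows that the constant in Theorem \ref{eff} is optimal. It also gives the following characterization.

\begin{corollary}\label{iff}
Under Condition \ref{cond}, let $m/n\to\infty$ and $\varepsilon=(n/m)^{1/7}$. Then
\[
\mathcal R(\varepsilon)=O(n^2/m)\iff\liminf m_\circ/m>0,\qquad
\mathcal R(\varepsilon)/\Omega\to1\iff T_\circ/m\to0 .
\]
\end{corollary}

If all $m_t$ equal $\bar m$, the two conditions read $\liminf\bar m>0$ and $\bar m\to\infty$. The reason for these thresholds is that baselines which vary jointly over time can imitate a latent interaction. Only a comparison of events from the same time point separates the two. The proof makes this precise by treating the baselines as random, a classical device for incidental parameters \cite{Pfa}.

\section{Discussion}\label{sec:disc}

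In model \eqref{model}, the number of time points is not an obstacle to efficient estimation. What matters is the number of events that can be compared within a time point.

Our theorems concern new estimators, and they do not decide whether the estimators of \cite{He} attain the rate $1/T$ for $T\gg n$. When $m_\circ/m\to0$, we prove that the oracle rate fails, but we do not determine the minimax rate throughout that regime. The tuning uses upper bounds on $M_1$ and $M_3$, the remainder in Theorem \ref{eff} decays slowly, and we have not studied numerical performance. Finally, Proposition \ref{info} does not use Condition \ref{cond}(iii), so it may help in treating unbounded degree heterogeneity within a network.

\appendix

\section{Preliminaries}

Besides standard tools (the Bernstein, Rosenthal and Weyl inequalities, symmetrization and contraction), we use four published results.
\begin{itemize}
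\item[(F1)] Grothendieck's inequality (see \cite{GV}): for a real matrix $W$ and unit vectors $u_i$, we have $|\sum_{i,j}W_{ij}\langle u_i,u_j\rangle|\le2\max_{x,y\in\{\pm1\}^n}x^\top Wy$.
\item[(F2)] The Powers--St\o rmer inequality \cite{PS}: $\|G_1^{1/2}-G_2^{1/2}\|_\F^2\le\|G_1-G_2\|_*$ for $G_1,G_2\succeq0$.
\item[(F3)] Talagrand's inequality in the form of \cite{KR}: let $\Psi$ be the supremum of the absolute values of a separable family of sums of independent centered variables. If the summands are bounded by $b$ and each sum has variance at most $v$, then $\Pr\{\Psi>2\E\Psi+C(\sqrt{vy}+by)\}\le e^{-y}$ for $y>0$.
\item[(F4)] Lemma 5.4 of \cite{Tu}: $\|ZZ^\top-G^\star\|_\F^2\ge2(\sqrt2-1)\lambda_{\min}(Z^{\star\top}Z^\star)\dist^2(Z,Z^\star)$ for $Z\in\R^{n\times k}$.
\end{itemize}

\subsection{Structure of the Efficient Information}

For a centered $Z$ of rank $k$, let $\cH_Z=\{V:1_n^\top V=0,\ Z^\top V\text{ symmetric}\}$. Its orthogonal complement consists of the matrices $1_nw^\top+ZK$ with $w\in\R^k$ and $K$ antisymmetric. Its dimension is $r=nk-k(k+1)/2$, and $r\ge nk/2$ because $n\ge k+1$. Write $\cH=\cH_{Z^\star}$, and let $\Pi$ be the orthogonal projection onto $\cH$.

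\begin{lemma}\label{basic}
Under Condition \ref{cond}, the following hold.
\begin{itemize}
\item[(i)] $P_t(i,j)\asymp n^{-2}$ and $\sigma_t(H)\asymp\|JHJ\|_\F/n$.
\item[(ii)] $c(m_t/n)\Pi\preceq I_t\preceq C(m_t/n)\Pi$. Hence $\Omega\asymp n^2/m$.
\item[(iii)] If the rows of $Z$ have norm at most $C$, then
\[
|\sigma_t^2(\D_ZV)-\sigma_t^2(\D_{Z^\star}V)|\le Cn^{-3/2}\|Z-Z^\star\|_\F\|V\|_\F^2.
\]
\item[(iv)] The minimizer $b_t(H)$ in the definition of $\sigma_t^2(H)$ is linear in $H$, and $\|b_t(H)\|_\infty\le C\|H\|_{\max}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{Pt} and $\min_b\|H-b1_n^\top-1_nb^\top\|_\F=\|JHJ\|_\F$.

For (ii), note that $J(\D_{Z^\star}V)J=0$ for $V\perp\cH$. For $V\in\cH$, the matrix $\D_{Z^\star}V$ is already doubly centered, and
\begin{equation}\label{Dlow}
\|\D_{Z^\star}V\|_\F^2=2\|Z^\star V^\top\|_\F^2+2\|Z^{\star\top}V\|_\F^2\asymp n\|V\|_\F^2 .
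\end{equation}

For (iii), $\sigma_t$ is a seminorm. By (i), $\sigma_t(\D_{Z-Z^\star}V)\le C\|Z-Z^\star\|_\F\|V\|_\F/n$, while $\sigma_t(\D_ZV)$ and $\sigma_t(\D_{Z^\star}V)$ are at most $C\|V\|_\F/\sqrt n$.

For (iv), the normal equations are $b+\mathcal Pb=\bar h$, where $\mathcal P_{ij}=P_t(j\mid i)$ and $\bar h_i=\sum_j\mathcal P_{ij}H_{ij}$. Let $\osc(b)=\max_ib_i-\min_ib_i$. Since $\mathcal P_{ij}\ge c/n$, we have $\osc(\mathcal Pb)\le(1-c)\osc(b)$, and so $\osc(b)\le\osc(\bar h)/c$. The identity $2b=\bar h+(b-\mathcal Pb)$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{info}}

Write $P=P_t$ and $\sigma=\sigma_t(H)$. Let $h(i,j)=H_{ij}-b_i-b_j$ with $b=b_t(H)$. The normal equations and symmetry give
\begin{equation}\label{orth}
\sum_jP(i,j)h(i,j)=0\ \text{ for all }i,\qquad\sum_iP(i,j)h(i,j)=0\ \text{ for all }j .
\end{equation}
Let $\mathcal F$ be the design and $\Sigma=\sum_lh(i_l,j_l)$. The difference between $\Sigma$ and $\langle X(\mathrm{id}),H\rangle$ is $\mathcal F$-measurable. Therefore the expected conditional variance equals $L\sigma^2-\E\{\E(\Sigma\mid\mathcal F)^2\}$, which gives the upper bound.

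For $l\ne l'$, define
\[
w_{ll'}=\frac{P(i_l,j_{l'})P(i_{l'},j_l)}{P(i_l,j_l)P(i_{l'},j_{l'})},\qquad u_{ll'}=h(i_l,j_{l'})\,w_{ll'} .
\]
The baselines cancel in $w_{ll'}$, so $w_{ll'}\le4e^{4M_1}$. This ratio is the change of measure for exchanging $j_l$ and $j_{l'}$, and the exchange preserves $\mathcal F$. Hence
\[
\E(u_{ll'}\mid\mathcal F)=\E\{h(i_l,j_l)\mid\mathcal F\},\qquad\E u_{ll'}^2\le4e^{4M_1}\sigma^2 .
\]
Thus $U=(L-1)^{-1}\sum_{l\ne l'}u_{ll'}$ has the same conditional mean as $\Sigma$. By \eqref{orth}, $u_{ll'}$ has mean zero given either of its two events. Terms belonging to different unordered pairs are therefore uncorrelated, and
\[
\E\{\E(\Sigma\mid\mathcal F)^2\}\le\E U^2\le\frac{2L}{L-1}\E u_{12}^2\le16e^{4M_1}\sigma^2 .\qed
\]

\section{Technical Results for the Penalized Estimator}

We condition on the counts until the last step. The argument applies to any $B$ disjoint pairs of events, each from a single time point, whose positions in the lists depend only on the counts.

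The quadruples $(i_s,j_s,i_s',j_s')$ are independent, with all probabilities of order $n^{-4}$. For uniform independent indices, $\E(\be_i-\be_{i'})(\be_i-\be_{i'})^\top=2J/n$. Consequently, for every matrix $H$,
\begin{equation}\label{design}
\E\langle Y_s,H\rangle^2\asymp\|JHJ\|_\F^2/n^2 .
\end{equation}

\begin{lemma}\label{rad}
Let $W=\sum_s\epsilon_sY_s$ with independent random signs $\epsilon_s$. For $\varrho>0$,
\[
\E\sup\{|\langle W,G-G^\star\rangle|:G\in\mathcal G,\ \|G-G^\star\|_*\le\varrho\}\le C\{\varrho(B/n)^{1/2}+n\}.
\]
\end{lemma}

\begin{proof}
Consider at most $e^{Cn}$ fixed matrices $H$ with $\|H\|_{\max}\le C$ and $\|H\|_\F\le C\varrho$. By \eqref{design}, Bernstein's inequality and a union bound,
\begin{equation}\label{net}
\E\max_H|\langle W,H\rangle|\le C\{\varrho(B/n)^{1/2}+n\}.
\end{equation}
We reduce the lemma to two such families.

Put $\Xi=G^{1/2}-G^{\star1/2}$. Its rows have norm at most $2\sqrt{M_1}$, and $\|\Xi\|_\F^2\le\varrho$ by (F2). We have
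\[
G-G^\star=(G^{\star1/2}\Xi+\Xi G^{\star1/2})+\Xi\Xi^\top .
\]
The first term belongs to
\[
\mathcal K=\{H\in\operatorname{range}(\D_{Z^\star}):\|H\|_{\max}\le4M_1,\ \|H\|_\F\le2\varrho\}.
\]
This is the unit ball of a norm on a fixed space of dimension at most $nk$. It has a $1/2$-net in that norm with at most $5^{nk}$ points. The supremum of $|\langle W,H\rangle|$ over $\mathcal K$ is at most twice the maximum over the net, so \eqref{net} applies.

For the second term, let $\mathcal C=\{x\in\R^n:\|x\|_\infty\le2\sqrt{M_1},\ \|x\|^2\le\varrho\}$. The vector of row norms of $\Xi$ lies in $\mathcal C$, and $\mathcal C$ is invariant under sign changes of coordinates. Applying (F1) to the normalized rows gives
\[
|\langle W,\Xi\Xi^\top\rangle|\le2\sup_{x,y\in\mathcal C}x^\top Wy .
\]
Take a $1/4$-net of $\mathcal C$ in the norm whose unit ball is $\mathcal C$, with at most $9^n$ points. The last supremum is at most twice the maximum over pairs of net points. Now \eqref{net} applies to the matrices $xy^\top$.
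\end{proof}

\subsection{Proof of Theorem \ref{rate}}

Write $\Delta=G-G^\star$ and $\delta^2=n^3/B$. The penalty coefficient is then $\kappa n/\delta$.

\medskip\noindent\textit{Step 1: Population objective.} The conditional score has mean zero at $G^\star$, and $\varphi''\ge c$ on the bounded range of its argument. Since $J\Delta J=\Delta$, \eqref{design} gives
\[
\E\ell(G)-\E\ell(G^\star)\ge c_1n\|\Delta\|_\F^2/\delta^2\qquad(G\in\mathcal G).
\]
Let $P_\perp$ be the projection onto the orthogonal complement of the columns of $Z^\star$, and put $h(G)=\tr(P_\perp G)\ge0$. The matrix $P_\perp\Delta P_\perp$ is positive semidefinite, and $\Delta-P_\perp\Delta P_\perp$ has rank at most $2k$. Hence
\[
\tr\Delta\ge h(G)-\sqrt k\|\Delta\|_\F,\qquad\|\Delta\|_*\le h(G)+\sqrt{2k}\|\Delta\|_\F .
\]

\medskip\noindent\textit{Step 2: Empirical process.} For $K\ge1$ and $x\ge1$, consider the convex set
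\[
\mathcal S=\{G\in\mathcal G:\ \|\Delta\|_\F\le K\sqrt x\,\delta,\ h(G)\le Kx\delta\}.
\]
On $\mathcal S$ we have $\|\Delta\|_*\le CKx\delta$. Let $\Psi=\sup_{\mathcal S}|(\ell-\E\ell)(G)-(\ell-\E\ell)(G^\star)|$. Since $\varphi$ is $1$-Lipschitz, symmetrization, contraction and Lemma \ref{rad} give $\E\Psi\le CKxn$. The summands are bounded, and by \eqref{design} the variances are at most $CK^2xn$. By (F3) with $y=nx$,
\[
\Pr(\Psi\le C_1Kxn)\ge1-e^{-nx},
\]
where $C_1$ depends only on $k,M_1,M_3$.

\medskip\noindent\textit{Step 3: Localization.} On this event, for $G\in\mathcal S$, the objective in \eqref{pen} at $G$ minus its value at $G^\star$ is at least
\[
n\Big\{\frac{c_1\|\Delta\|_\F^2}{2\delta^2}+\frac{\kappa h(G)}{\delta}-\frac{\kappa^2k}{2c_1}-C_1Kx\Big\}.
\]
Take $\kappa\ge2C_1$, and then take $K$ large. The display is positive whenever one of the two inequalities defining $\mathcal S$ is an equality. If $\check G\notin\mathcal S$, the segment from $G^\star$ to $\check G$ would contain such a point, and convexity would make the difference there nonpositive. Hence $\|\check G-G^\star\|_\F^2\le K^2x\delta^2$.

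Rank-$k$ truncation gives $\|\check Z\check Z^\top-G^\star\|_\F\le2\|\check G-G^\star\|_\F$. Part (i) now follows from (F4).

\medskip\noindent\textit{Step 4: Random counts.} Since $\check Z\check Z^\top\preceq\check G$, the matrix $\check Z$ is centered and its rows have norm at most $\sqrt{M_1}$. In particular the loss is at most $4M_1n$. For a Poisson variable $N_t$, the mean of $\lfloor N_t/2\rfloor$ is of order $\min\{m_t,m_t^2\}$, and its variance is at most of that order. Thus $\E B\asymp m_\circ$, and $\Pr(B<\E B/2)\le C/m_\circ$ by Chebyshev's inequality. Integrating the tail bound in (i) gives (ii).\qed

\section{Technical Results for the One-Step Estimator}

Put $\tau=2(T_\circ/m)^{1/2}+m^{-1/8}$, and consider the event
\begin{equation}\label{counts}
\sum_t|N_t-m_t|\le\tau m .
\end{equation}
Since $\E|N_t-m_t|\le\min\{2m_t,\sqrt{m_t}\}$, the Cauchy--Schwarz inequality bounds the mean of the left side by $2(mT_\circ)^{1/2}$. Its fourth central moment is at most $C(m+m^2)$. So \eqref{counts} fails with probability at most $Cm^{-3/2}$. The loss of $\hat Z$ is at most $4M_1n$, so this contributes at most $Cm^{-1/2}\Omega$ to the risk.

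From now on, we condition on counts satisfying \eqref{counts}. Then $d\asymp m/n$ and $\Omega\asymp n/d$. Also $T_+=\sum_t\min\{N_t,1\}\le T_\circ+\tau m\le2\tau m$. It follows that
\begin{equation}\label{Lbound}
L^{-1}+\tau\le C\log^{-1/2}(m/n)+C(T_\circ/m)^{1/4},
\end{equation}
and we may assume that the left side is small. Because $d\ge e^{L^2}$, any factor $L^C$ or $e^{CL}$ times a fixed negative power of $d$ is $O(1/L)$.

The discarded remainders contain at most $LT_+\le N/L$ events, and Stages 1 and 2 each have a number of pairs of order $N/L$. If $\nu_t$ is the number of Stage 3 blocks from time $t$, then
\begin{equation}\label{nu}
\sum_t|L\nu_t-m_t|\le C(L^{-1}+\tau)N .
\end{equation}

\subsection{Row-Wise Error of the Initial Estimator}

Rotate $Z^\star$ so that $\|Z^\star-\tilde Z\|_\F=\dist(\tilde Z,Z^\star)$. Let $\Xi=Z^\star-\tilde Z$ have rows $\xi_v$, and put $q=n^{-1}\sum_v\|\xi_v\|^4$.

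\begin{lemma}\label{rows}
$\E q\le CL^2/d^2$.
\end{lemma}

\begin{proof}
In this proof, first align $Z^\star$ with $\check Z$. Put $\omega=\|\check Z-Z^\star\|_\F/\sqrt n$ and $d_2=d/L$. Theorem \ref{rate}(i) gives $\E\omega^4\le Cd_2^{-2}$. Condition on Stage 1. We claim that for every $v$,
\begin{equation}\label{rowclaim}
\E\|\bar z_v-z_v^\star\|^4\le C(d_2^{-2}+\omega^4).
\end{equation}
By boundedness, we may assume that $\omega$ is small. Then $\check Z^\top\check Z\succeq cn\mathrm I_k$.

Let $y_s=\check z_{j_s}-\check z_{j_s'}$ and $\Lambda_v=\sum_{s:i_s=v}y_sy_s^\top$. On the constraint ball, $\nabla^2f_v\succeq c\Lambda_v$. Lemma \ref{basic}(i) gives $\E\Lambda_v\succeq cd_2\mathrm I_k$. Rosenthal's inequality gives $\E\|\Lambda_v-\E\Lambda_v\|_\F^4\le Cd_2^2$. Hence, except with probability $Cd_2^{-2}$, the function $f_v$ is $cd_2$-strongly convex on the ball, and
\[
\|\bar z_v-z_v^\star\|\le C\|\nabla f_v(z_v^\star)\|/d_2 .
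\]

If $\check Z$ is replaced by $Z^\star$, each summand of $\nabla f_v(z_v^\star)$ has mean zero given its design, by \eqref{gibbs}. The replacement changes the summand by at most $C\,1\{i_s=v\}$ times the sum of the errors of $\check Z$ at $i_s',j_s,j_s'$. This has expectation at most $C\omega/n$. Thus $\|\E\nabla f_v(z_v^\star)\|\le Cd_2\omega$. The fourth central moment is at most $Cd_2^2$, again by Rosenthal's inequality. This proves \eqref{rowclaim}.

Centering changes the average fourth power of the row errors by at most a constant factor. So does realigning $Z^\star$ with $\tilde Z$. Indeed, if $Q$ is the additional rotation, then $\|Z^\star(Q-\mathrm I_k)\|_\F\le2\|\tilde Z-Z^\star\|_\F$. By Condition \ref{cond}(i) and (ii), each row of $Z^\star$ therefore moves by at most $C\|\tilde Z-Z^\star\|_\F/\sqrt n$.
\end{proof}

\subsection{Proof of Theorem \ref{eff}}

By Lemma \ref{rows}, the event $q>L^{-4}$ contributes at most $CnL^6/d^2\le C\Omega/L$ to the risk. We condition on Stages 1 and 2 and assume $q\le L^{-4}$. Then $\|\Xi\|_\F\le\sqrt n\,q^{1/4}\le\sqrt n/L$, so $\tilde Z$ has rank $k$.

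Optimal alignment makes $\tilde Z^\top Z^\star$ symmetric, so $\Xi\in\cH_{\tilde Z}$. We have $\langle g_s(\pi),V\rangle=\langle X_s(\pi),\D_{\tilde Z}V\rangle$, and this does not depend on $\pi$ when $V\perp\cH_{\tilde Z}$. Hence $S$ and all the covariance operators below are supported on $\cH_{\tilde Z}$. We take inverses and traces on this space. Define
\[
\cI^\star=\sum_s\Cov_{G^\star}(g_s),\qquad\bar\cI=\E\cI^\star ,
\]
and let $\hat R,R^\star,\bar R$ be the inverses of $\hat\cI+\eta$, $\cI^\star+\eta$ and $\bar\cI+\eta$.

\medskip\noindent\textit{Step 1: Expected information.} Proposition \ref{info} gives $\bar\cI[V]\ge(L-C)\sum_t\nu_t\sigma_t^2(\D_{\tilde Z}V)$. By Lemma \ref{basic}(iii) and \eqref{nu},
\[
\bar\cI\succeq\Ieff-C(L^{-1}+\tau)\,d\,\mathrm{Id}\qquad\text{on }\R^{n\times k}.
\]
Both operators are supported on spaces of dimension $r$, and the nonzero eigenvalues of $\Ieff$ are of order $d$. Applying Weyl's inequality to the $r$ largest eigenvalues yields
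\begin{equation}\label{Rbar}
\|\bar R\|_{\rm op}\le C/d,\qquad\tr\bar R\le\{1+C(L^{-1}+\tau)\}\Omega .
\end{equation}

\medskip\noindent\textit{Step 2: Random information.} Let $W=\cI^\star-\bar\cI$. The summands of $\cI^\star$ are independent and positive semidefinite. Their norms are at most $CL^2$, because $\|g_s\|_\F\le CL$. Therefore $\E W^2\preceq CL^2\bar\cI$. Taking expectations in the identity $R^\star=\bar R-\bar RW\bar R+\bar RWR^\star W\bar R$ and using $R^\star\preceq\eta^{-1}\mathrm{Id}$, we obtain
\begin{equation}\label{ER}
\E R^\star\preceq(1+CL^2/\eta)\,\bar R .
\end{equation}
The ratio $p_{\tilde G}/p_{G^\star}$ is at least $e^{-CL}$, and a variance is a minimum of second moments. So $\hat\cI\succeq e^{-CL}\cI^\star$, and
\begin{equation}\label{crude}
\hat R\preceq e^{CL}R^\star .
\end{equation}

\medskip\noindent\textit{Step 3: Expansion of the score.} Let $\xi(s)$ be the sum of $\|\xi_v\|$ over the $2L$ endpoints in block $s$. Each endpoint equals a given node with probability at most $C/n$, so $\E\xi(s)^4\le CL^4q$. Write $\Delta=G^\star-\tilde G=\D_{\tilde Z}\Xi+\Xi\Xi^\top$. For every $\pi$,
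\[
|\langle X_s(\pi),\Delta\rangle|\le C\xi(s),\qquad|\langle X_s(\pi),\Xi\Xi^\top\rangle|\le\xi(s)^2 .
\]
The family $p_{\tilde G+x\Delta}$, $0\le x\le1$, is an exponential family. The first two derivatives of the mean of $g_s$ along it are a covariance and a third central moment, and the derivative of the covariance of $g_s$ is a third central moment. Taylor's formula therefore gives
\begin{gather*}
\E_{G^\star}g_s-\E_{\tilde G}g_s=\Cov_{\tilde G}(g_s)\,\Xi+\rho_s,\qquad\|\rho_s\|_\F\le CL\,\xi(s)^2,\\
\|\Cov_{G^\star}(g_s)-\Cov_{\tilde G}(g_s)\|_*\le CL^2\xi(s).
\end{gather*}
There are at most $N/L$ blocks, so
\begin{equation}\label{nuc}
\E\|\hat\cI-\cI^\star\|_*\le CL^2nd\,q^{1/4}.
\end{equation}

The matrix $\rho_s$ vanishes outside the rows of the nodes in block $s$. For $\|U\|_\F=1$, let $u(s)$ be the sum of the row norms of $U$ over the endpoints of that block. Then $\E u(s)^2\le CL^2/n$, and
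\[
|\langle\E\rho_s,U\rangle|\le CL\,\E\{\xi(s)^2u(s)\}\le CL^4(q/n)^{1/2}.
\]
By independence, $\rho=\sum_s\rho_s$ satisfies
\begin{equation}\label{rho}
\E\|\rho\|_\F^2\le\Big\|\sum_s\E\rho_s\Big\|_\F^2+\sum_s\E\|\rho_s\|_\F^2\le CL^6nd^2q .
\end{equation}

\medskip\noindent\textit{Step 4: Risk.} Put $S^\star=\sum_s\{g_s(\mathrm{id})-\E_{G^\star}g_s\}$, so that $S=S^\star+\hat\cI\,\Xi+\rho$. The final row projection does not increase the distance to $Z^\star$. Before that projection, the error is
\[
\hat RS-\Xi=\hat RS^\star-\eta\hat R\,\Xi+\hat R\rho .
\]
Given the designs, $\hat R$ and $\rho$ are fixed, and $S^\star$ has mean zero and covariance $\cI^\star$. Hence
\[
\E\dist^2(\hat Z,Z^\star)\le\E\tr(\hat R\,\cI^\star\hat R)+2\E\|\eta\hat R\,\Xi\|_\F^2+2\eta^{-2}\E\|\rho\|_\F^2 .
\]
For the first term, $\tr(\hat R\hat\cI\hat R)\le\tr\hat R$ and $\hat R-R^\star=\hat R(\cI^\star-\hat\cI)R^\star$ give
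\[
\tr(\hat R\,\cI^\star\hat R)\le\tr R^\star+2\eta^{-2}\|\hat\cI-\cI^\star\|_* .
\]
For the second term, $\eta^2\hat R^2\preceq\eta\hat R$ and \eqref{Rbar}--\eqref{crude} give
\[
\E\|\eta\hat R\,\Xi\|_\F^2\le Ce^{CL}(\eta/d)\,nq^{1/2}.
\]
We now insert \eqref{Rbar}, \eqref{ER}, \eqref{nuc} and \eqref{rho}, and average over Stages 1 and 2 using Lemma \ref{rows}. With $\eta=d^{7/8}$, the risk given the counts is at most
\[
\{1+C(L^{-1}+\tau)\}\Omega+C\frac nd\big\{L^{5/2}d^{-1/4}+Le^{CL}d^{-1/8}+L^8d^{-3/4}\big\}.
\]
The last bracket is $O(1/L)$, and \eqref{Lbound} completes the proof.\qed

\section{Technical Results for the Lower Bounds}

The lower bounds follow from one inequality.

\begin{proposition}\label{master}
Assume Condition \ref{cond}. There is a constant $C_0$ with the following property. Given $\beta\ge1$, put $w_t=1/(1+C_0m_t)$ if $m_t\le\beta$, and $w_t=0$ otherwise. Then, for $0<\varepsilon\le c$,
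\[
\mathcal R(\varepsilon)\ge(1-C\varepsilon)\tr\Big[\Big\{\sum_t(1-w_t)I_t+C_\beta\Big(\frac{\varepsilon m}n+\varepsilon^{-6}\Big)\Pi\Big\}^+\Big],
\]
where only $C_\beta$ depends on $\beta$.
\end{proposition}

\subsection{Proof of Proposition \ref{master}}

\noindent\textit{Step 1: A prior.} Let $a=c\varepsilon$ and $\gamma=a^3$. Let $V\in[-\gamma,\gamma]^{n\times k}$ have independent entries with density $\gamma^{-1}\cos^2\{\pi x/(2\gamma)\}$, whose Fisher information is $\pi^2/\gamma^2$. Denote the rows of $\Pi V$ by $v_i$.

We have $V-\Pi V=1_nw^\top+Z^\star K$, where the two terms are orthogonal and have norm at most $\gamma\sqrt{nk}$. So $\|w\|+\|K\|_\F\le C\gamma$, and $\max_i\|v_i\|\le C\gamma$.

For $m_t\le\beta$, let $\zeta_t$ be uniform on the $2k$ vectors $\pm\sqrt k\,\be_1,\dots,\pm\sqrt k\,\be_k$ in $\R^k$. Then $\E\zeta_t=0$ and $\E\zeta_t\zeta_t^\top=\mathrm I_k$. For $m_t>\beta$, put $\zeta_t=0$. Take $V,\zeta_1,\dots,\zeta_T$ independent, and set
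\begin{align*}
Z&=Z^\star+\Pi V,\\
\alpha_{it}&=\alpha^\star_{it}-(1-w_t)\,b_t(\D_{Z^\star}\Pi V)_i+w_t\langle z_i^\star,v_i\rangle+\langle\zeta_t,\ az_i^\star-w_tv_i/a\rangle .
\end{align*}
By Lemma \ref{basic}(iv), these parameters lie in $\mathcal N(\varepsilon)$.

Integrate out $\zeta_t$, and let $\mathcal J_t(V)$ be the Fisher information about $V$ in the $t$th network. It is supported on $\cH$. We claim that
\begin{equation}\label{Jt}
\mathcal J_t(V)\preceq(1-w_t)I_t+C_\beta\,a\,(m_t/n)\Pi .
\end{equation}

\medskip\noindent\textit{Step 2: The mixture score.} Fix $t$ and a direction $U\in\cH$ with rows $u_i$. Write $w=w_t$ and $\zeta=\zeta_t$. For an unordered pair $p=\{i,j\}$, let $A_p$ be its count, let $\mu_p$ be its mean under $(Z^\star,\alpha^\star)$, and put $M_p=A_p-\mu_p$. With $H=\D_{Z^\star}U$ and $b=b_t(H)$, define
\[
h_p=H_{ij}-b_i-b_j,\quad x_p=z_i^\star+z_j^\star,\quad y_p=u_i+u_j,\quad q_p=|h_p|+\|u_i\|+\|u_j\| .
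\]
Then $\sum_p\mu_ph_p^2=I_t[U]$ and $\sum_p\mu_pq_p^2\le Cm_t\|U\|_\F^2/n$.

Let $\mu_p(V,\zeta)$ be the mean under the parameters of Step 1. Using $\langle x_p,y_p\rangle=H_{ij}+\langle z_i^\star,u_i\rangle+\langle z_j^\star,u_j\rangle$, we find
\begin{align*}
\log\{\mu_p(V,\zeta)/\mu_p\}&=a\langle\zeta,x_p\rangle+O(a^2),\\
\partial_U\log\mu_p(V,\zeta)&=\dot g_p-(w/a)\langle\zeta,y_p\rangle+O(a^3q_p),
\end{align*}
where $\dot g_p=(1-w)h_p+w\langle x_p,y_p\rangle$. If $m_t>\beta$, then $w=0$ and $\zeta=0$. In that case \eqref{Jt} follows from $\mathcal J_t[U]=\sum_p\mu_p(V,0)\{\partial_U\log\mu_p(V,0)\}^2$.

Suppose now that $m_t\le\beta$. In the rest of Steps 2 and 3, remainder constants may depend on $\beta$. Put
\[
\bar x=\sum_pM_px_p,\qquad\bar y=\sum_pM_py_p,\qquad\mathcal Q=\sum_p(A_p+\mu_p)q_p .
\]
Given $\zeta$, the score $\sum_p\{A_p-\mu_p(V,\zeta)\}\partial_U\log\mu_p(V,\zeta)$ equals
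\begin{equation}\label{score}
\sum_pM_p\dot g_p-\frac wa\langle\zeta,\bar y\rangle+w\sum_p\mu_p\langle\zeta,x_p\rangle\langle\zeta,y_p\rangle+O(a\mathcal Q).
\end{equation}
The log-likelihood ratio of $(V,\zeta)$ against $(Z^\star,\alpha^\star)$ is $a\langle\zeta,\bar x\rangle+O\{a^2(N_t+1)\}$. The map from log-weights to normalized probabilities has bounded first and second derivatives. The posterior probability of $\zeta$ given $V$ and the data is therefore
\[
(2k)^{-1}(1+a\langle\zeta,\bar x\rangle)+O\{a^2(N_t+1)^2\},
\]
for all values of the data. The mixture score is the posterior mean of \eqref{score}, so it equals
\begin{equation}\label{mix}
(1-w)\sum_pM_ph_p-w\chi+O\{a(N_t+1)^2\mathcal Q\},\qquad
\chi=\langle\bar x,\bar y\rangle-\sum_pA_p\langle x_p,y_p\rangle .
\end{equation}

\medskip\noindent\textit{Step 3: The mixture information.} Let $\E^\star$ denote expectation under $(Z^\star,\alpha^\star)$. The variable $M_p^2-A_p$ has mean zero and variance $2\mu_p^2$, and it is uncorrelated with $M_p$. Hence $\chi$ is uncorrelated with $\sum_pM_ph_p$, and
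\[
\E^\star\chi^2\le2\sum_{p,p'}\mu_p\mu_{p'}\langle x_p,y_{p'}\rangle^2\le Cm_t^2\|U\|_\F^2/n\le C_0m_tI_t[U].
\]
This defines $C_0$, which depends on neither $\beta$ nor $w$. The leading part of \eqref{mix} thus has second moment at most
\[
\{(1-w)^2+C_0m_tw^2\}I_t[U]=(1-w)I_t[U].
\]

The leading part is also bounded by $C(N_t+1)\mathcal Q$. The density of the mixture with respect to the law under $(Z^\star,\alpha^\star)$ is at most $e^{Ca(N_t+1)}\le1+ae^{C(N_t+1)}$. Consequently,
\[
\mathcal J_t(V)[U]\le(1-w)I_t[U]+Ca\,\E^\star\{e^{C(N_t+1)}\mathcal Q^2\}.
\]
Tilting by $e^{CN_t}$ multiplies every Poisson mean by $e^C$, and its normalizing constant is bounded because $m_t\le\beta$. So the last expectation is at most $C_\beta\sum_p\mu_pq_p^2$. This proves \eqref{Jt}.

\medskip\noindent\textit{Step 4: Reduction to a quadratic loss.} Let $\hat Z$ be any estimator, and put $\varrho=\gamma\sqrt{nk}\ge\|\Pi V\|_\F$. Centering $\hat Z$ does not increase the loss on the support of the prior. Neither does replacing it by $Z^\star$ when $\dist(\hat Z,Z^\star)>2\varrho$. We may thus assume that $\hat Z$ is centered and $\dist(\hat Z,Z)\le3\varrho$.

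Let $\D^+$ be the pseudo inverse of the restriction of $\D_{Z^\star}$ to $\cH$. By \eqref{Dlow}, its norm is at most $C/\sqrt n$. Define
\[
\hat\psi=\D^+(\hat Z\hat Z^\top-G^\star),\qquad
\psi(V)=\D^+(ZZ^\top-G^\star)=\Pi V+\D^+\{\Pi V(\Pi V)^\top\}.
\]
Write $\hat ZQ=Z+F$ with the optimal rotation $Q$. Since $F$ is centered, $\D_{Z^\star}F=\D_{Z^\star}\Pi F$. Therefore
\[
\hat\psi-\psi=\Pi F+\D^+(\D_{\Pi V}F+FF^\top),\qquad\|\hat\psi-\psi\|_\F\le(1+C\gamma)\dist(\hat Z,Z).
\]

We finish with the van Trees argument \cite{GL}. Let $\mathsf s$ be the gradient in $V$ of the joint log-density of $V$ and the data. The prior density vanishes on the boundary of the cube and is symmetric. Integration by parts gives
\[
\E\{(\hat\psi-\psi)\mathsf s^\top\}=\E(\partial\psi/\partial V)=\Pi,\qquad
\E(\mathsf s\mathsf s^\top)=\sum_t\E\mathcal J_t(V)+\pi^2\gamma^{-2}\mathrm{Id}.
\]
The matrix Cauchy--Schwarz inequality yields $\E\|\hat\psi-\psi\|_\F^2\ge\tr[\Pi\{\E(\mathsf s\mathsf s^\top)\}^{-1}\Pi]$. Insert \eqref{Jt} and $\gamma^{-2}=(c\varepsilon)^{-6}$. The Bayes risk is at most the maximum risk over $\mathcal N(\varepsilon)$, so the proposition follows.\qed

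\subsection{Proof of Theorem \ref{low} and Corollary \ref{iff}}

Take $\beta=1$ in Proposition \ref{master}. Then $\sum_t(1-w_t)m_t\le Cm_\circ$. By Lemma \ref{basic}(ii) and $r\asymp n$,
\[
\mathcal R(\varepsilon)\ge\frac{cn^2}{m_\circ+\varepsilon m+n\varepsilon^{-6}} .
\]
This gives (i). For $\varepsilon=(n/m)^{1/7}$ we have $n\varepsilon^{-6}=\varepsilon m$, which gives the first claim of (ii). For this $\varepsilon$ and fixed $\beta$, the term multiplied by $C_\beta$ is $o(1)\Ieff$. Hence $\liminf\mathcal R(\varepsilon)/\Omega\ge1$.

Suppose next that $T_\circ/m\ge\theta>0$ eventually, and take $\beta=2/\theta$. The time points with $m_t>\beta$ contribute at most $m/\beta=\theta m/2$ to $T_\circ$. Thus
\[
\sum_tw_tm_t\ge c\sum_{t:\,m_t\le\beta}\min\{m_t,1\}\ge c\theta m ,
\]
and so $\sum_tw_tI_t\succeq c\theta\Ieff$. Proposition \ref{master} now gives $\liminf\mathcal R(\varepsilon)/\Omega\ge(1-c\theta)^{-1}\ge1+c\theta$. This completes the proof of Theorem \ref{low}.

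For the corollary, all parameters in $\mathcal N(\varepsilon)$ satisfy Condition \ref{cond} with slightly relaxed constants. Their edge means differ from those at $(Z^\star,\alpha^\star)$ by factors $1+O(\varepsilon)$, and so do $m$, $m_\circ$ and $T_\circ$. The same holds for $\Omega$, by Lemma \ref{basic}(ii), (iii) and Weyl's inequality. Theorems \ref{rate} and \ref{eff} therefore apply uniformly over $\mathcal N(\varepsilon)$. Together with the lower bound $\liminf\mathcal R(\varepsilon)/\Omega\ge1$, they give sufficiency. Theorem \ref{low}(ii), applied along subsequences, gives necessity.\qed

\end{document}
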